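# A short proof of the Glover–Jensen theorem on palindromic automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We build a complex of dimension $n-1$ whose vertices are finite sets of palindromes in the free group of rank $n$. An induction on word length, with one explicit homotopy, shows that it is contractible. All five parts of the Glover–Jensen theorem follow. The same argument shows that, away from the prime 2, the palindromic automorphism group has the ordinary and Farrell cohomology of the symmetric group.

## 1. Introduction

Let $F$ be the free group on $a_1,\dots,a_n$. The *palindromic automorphism group* $G=\Pi A(F_n)$, introduced by Collins [Co], consists of the automorphisms that send every $a_i$ to a palindrome. It contains the group $\Sigma_n$ of permutations of the generators. The *elementary* subgroup $E\Pi A(F_n)$ is generated by the maps $(a_i\|a_j)$, $i\ne j$, which send $a_i$ to $a_ja_ia_j$ and fix the other generators.

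**Theorem A** (Glover–Jensen [GJ]).

- **(a)** $\operatorname{vcd}G=n-1$.
- **(b)** (i) The Krull dimension of $\hat H^*(G;\mathbb Z_{(p)})$ is $n$ for $p=2$ and $\lfloor n/p\rfloor$ for odd primes $p$. (ii) When it is $1$, the period is $2(p-1)$.
- **(c)** $E\Pi A(F_n)$ is torsion-free.
- **(d)** $H^{n-1}(G;\mathbb Q)=0$ for $n\ge2$.
- **(e)** If $p$ is an odd prime and $n=p,p+1,p+2$, then $\hat H^*(G;\mathbb Z_{(p)})\cong\hat H^*(\Sigma_p;\mathbb Z_{(p)})$.

The condition $n\geq 2$ in (d) is necessary, and is implicit in [GJ].

**Previous proofs.** The proof in [GJ] rests on the contractibility of fixed sets in auter space, which comes from the theory of Krstić and Vogtmann [KV]. It also uses equivariant Nielsen theory and the realization of finite groups on graphs. Part (d) is proved by collapsing top-dimensional cells, and part (e) by working out three quotient complexes.

The shortest route I know in the later literature views palindromic automorphisms as automorphisms of a free product of $n+1$ groups of order 2, as Jensen, McCammond and Meier do [JMM]; see also Piggott and Ruane [PR]. One can then use the McCullough–Miller complex [MM]. This shortens the deductions, but leaves the main work in the contractibility of that complex. The known proofs of contractibility use peak reduction [MM] or continuous folding in a space of metric trees [GL]. (See [Vo] for a streamlined account of the first method for Outer space.) Griffin [Gr] gave a convenient model indexed by rooted forests, but deduced its asphericity from the based McCullough–Miller complex of [CGJ].

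**What is new.** We give a direct proof of contractibility, from cancellation in words. It requires no peak reduction, no space of marked graphs or trees, no realization theorem and no presentation of $G$. The only results we quote are general facts of topology and group cohomology. We also obtain a stronger form of (d) and (e).

**Theorem B.** *Let $R$ be a subring of $\mathbb Q$ containing $\frac12$. For every $n$, restriction gives ring isomorphisms*
$$H^*(G;R)\cong H^*(\Sigma_n;R),\qquad \hat H^*(G;R)\cong\hat H^*(\Sigma_n;R).$$

Theorem B could also be extracted from [MM], so the claim of novelty concerns the proof. The cubes below, with their matrix coordinates, are Griffin's [Gr, §2] in the case where every factor is an interval. The flips correspond to the partial conjugations in [MM]. Lemma 1(iii) is Nielsen's classical cancellation argument, and the filtration is in the spirit of [BB].

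The main observation is that each cube of palindromic bases has a unique *longest* corner, and that the cubes with a given longest corner can be read off from the prefix order on words.

## 2. Palindromes

Write $\bar w$ for the reverse of a word $w$. Then $\sigma(w)=\bar w^{-1}$ is the automorphism that inverts every letter. An element $q\in F$ is a palindrome exactly when $\sigma(q)=q^{-1}$, so $G$ is the centralizer of $\sigma$.

A palindrome of even length vanishes in $H_1(F;\mathbb F_2)$. One of odd length has the class of some $a_i$; we call it *odd, of index $i$*. Hence the matrix of any $g\in G$ on $H_1(F;\mathbb Z)$ is a permutation matrix mod 2.

In this matrix, replace each even entry by $0$ and each odd entry by its residue $\pm1$ mod 4. Since a product of two even numbers vanishes mod 4, this defines a homomorphism
$$\varepsilon:G\to\Omega=\{\pm1\}^n\rtimes\Sigma_n .$$
It is the identity on the subgroup $\Omega\le G$ of signed permutations. Put $E=\ker\varepsilon$ and $P=\varepsilon^{-1}(\{\pm1\}^n)$. Then
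$$G=E\rtimes\Omega=P\rtimes\Sigma_n,\qquad E\Pi A(F_n)\le E .$$

From now on, a *basis* is a free basis $b=(b_1,\dots,b_n)$ of $F$ in which $b_i$ is an odd palindrome of index $i$. We set $b_0=1$. The group $P$ acts simply transitively on bases. The standard basis is denoted $\mathbf a$.

For a palindrome $q$, define the *reflection* $r_q(z)=qz^{-1}q$. It is an involution of the set of odd palindromes and preserves the index. Note that $r_1$ is inversion, and that
$$r_q\,r_z=r_{r_q(z)}\,r_q. \tag{1}$$

For a word $wa$ with last letter $a$, not necessarily reduced, put $[wa]=wa\bar w\in F$. For any nonempty word $v$ we have $[wv]=w[v]\bar w$ and $[\sigma(v)]=[v]^{-1}$. Therefore
$$r_{[wa]}\,[wav]=[w\,\sigma(v)]. \tag{2}$$

Every odd palindrome $q$ equals $[u]$ for a unique reduced word $u$, its *half*. Let $|q|$ be the length of the half, and put $|b|=\sum_{i=1}^n|b_i|$. For any nonempty word $u$, the number $|[u]|$ is at most the length of $u$.

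For odd palindromes, write $q\prec z$ if the half of $q$ is a proper prefix of the half of $z$. Also write $1\prec z$ if $z$ begins with a positive letter. The relation $\prec$ is transitive. A basis is *positive* if $1\prec b_i$ for all $i\geq1$.

**Lemma 1.** *Let $z$ be an odd palindrome.*

1. *If $q\ne z$ is an odd palindrome or $1$, then $q\prec z$ or $q\prec r_q(z)$.*
2. *If $q_1\prec\dots\prec q_m\prec z$ are odd palindromes, then $|r_{q_1}\cdots r_{q_m}(z)|\le|z|-m$.*
3. *If $b\neq\mathbf a$ is a positive basis, then $b_j\prec b_i$ for some $i,j\ge1$.*

*Proof.* (i) The case $q=1$ is clear. Otherwise let $wa$ be the half of $q$. Let $v$ be the half of the odd palindrome $w^{-1}z\bar w^{-1}$, so that $z=[wv]$. If $v$ begins with $a$, then $wv$ is reduced and $q\prec z$. If not, then $wa\sigma(v)$ is reduced, and by (2) it is the half of $r_q(z)$.

(ii) Let $wa$ be the half of $q_m$. By (2), applying $r_{q_m}$ shortens the bracketed word by one letter and keeps $w$ as a proper prefix. So the halves of $q_1,\dots,q_{m-1}$ remain proper prefixes, and we may repeat the step without reducing the word.

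(iii) Suppose there is no such pair. Then none of the halves of the $2n$ palindromes $b_i^{\pm1}$ is a prefix of another. So a common prefix of two of these palindromes reaches the middle letter of neither. In a reduced product of $m$ of them, all $m$ middle letters therefore survive cancellation. Hence each $a_i$ is a single factor $b_j^{\pm1}$, which forces $b=\mathbf a$. ∎

## 3. The complex

### Cubes

A *tree* $T$ always has vertex set $\{0,\dots,n\}$ and root $0$. Write $j<_Ti$ if $j$ is a proper ancestor of $i$, and $k^-$ for the parent of $k$. Let $C_T$ be the set of matrices $x=(x_{ji})_{1\le j,i\le n}$ with entries in $[0,1]$ such that
$$x_{ji}=0\ \text{ unless } j<_Ti,\qquad x_{jk}=x_{ji}\ \text{ if } j<_Tk<_Ti. \tag{3}$$
This is a cube, with one coordinate $x_{k^-k}$ for each $k$ whose parent is not $0$. Thus $\dim C_T\le n-1$. Let $c_T$ be its centre.

Subdivide $[0,1]^{n\times n}$ barycentrically. The vertices are the matrices with entries in $\{0,\frac12,1\}$. A simplex is a sequence of vertices, each obtained from the previous one by changing some entries to $\frac12$. Each matrix entry on $C_T$ is either zero or a coordinate, so the barycentric subdivision of $C_T$ is a subcomplex. We obtain finite simplicial complexes
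$$Z=\bigcup_TC_T,\qquad Z^-=Z\cap[0,\tfrac12]^{n\times n}.$$

**Lemma 2.** *For each simplex $s$ of $Z^-$ there is a tree $T$ such that $s\subseteq C_T$ and $c_T$ is a vertex of $s$.*

*Proof.* Suppose $s\subseteq C_U$, and let $x$ be the last vertex of $s$. Write $j\lhd i$ if $x_{ji}\ne0$; this implies $j<_Ui$. If $k\lhd i$ and $0\ne j<_Uk$, then (3) shows that $j\lhd k$ if and only if $j\lhd i$. Hence $\lhd$ is transitive, and the predecessors of each $i$ form a chain.

After adjoining a root $0$, the relation $\lhd$ is therefore the ancestor relation of a tree $T$. We have $x=c_T$. Every point of $s$ lies in $C_U$ and vanishes wherever $x$ does, so it lies in $C_T$. ∎

### Flips

Fix a tree $T$. For $k\geq 1$, the *flip at $k$* changes a basis $b$ by applying $r_{b_{k^-}}$ to every $b_i$ with $i\ge_Tk$. The result is again a basis, and each flip is an involution.

Flips commute. This is clear for incomparable vertices. If $k<_Tl$, the flip at $k$ applies one reflection to $b_{l^-}$ and to all $b_i$ with $i\ge_Tl$. That reflection is unaffected by the flip at $l$, so the two flips commute by (1).

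We thus have an action $b\mapsto b^e$ of the group $\{0,1\}^n=(\mathbb Z/2)^n$ on bases, depending on $T$.

### Labels

Each $e\in\{0,1\}^n$ determines the corner of $C_T$ with coordinates $x_{k^-k}=e_k$; the $e_k$ with $k^-=0$ are ignored. Place the basis $b^e$ at that corner. Each vertex $x$ of the subdivided cube is the centre of a face. Its *label* $S_b(x)$ is **the set of all palindromes occurring in the bases at the corners of that face**.

Performing the flips farthest from the root first gives an explicit description. The elements of index $i$ in $S_b(x)$ are
$$\Bigl(r_{b_{j_1}}^{\delta_1}\cdots r_{b_{j_m}}^{\delta_m}(b_i)\Bigr)^{\pm1},\qquad \delta_l\in\{0,1\},\quad|\delta_l-x_{j_l\,i}|\le\tfrac12, \tag{4}$$
where $0,j_1,\dots,j_m,i$ is the path in $T$ from the root to $i$. Labels have three properties.

**(L1)** *$S_b(x)$ does not depend on the cube $C_T$ containing $x$.* Indeed, ancestors $j$ with $x_{ji}=0$ can be omitted from (4). Among the others, $j$ precedes $k$ exactly when $x_{jk}\ne0$.

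**(L2)** *$S_b$ is injective on the vertices of $Z$.* Written as a reduced word in the basis $b$, the element (4) involves exactly $b_i$ and those $b_{j_l}$ with $\delta_l=1$. So, for $j\neq i$, the entry $x_{ji}$ is $0$, $1$ or $\frac12$ according as $b_j$ occurs in none, all, or only some of the elements of index $i$.

**(L3)** *For a vertex $x$ of $C_T$ we have $S_b(x)=S_{b^e}(x^e)$, where $x\mapsto x^e$ reverses the coordinates $x_{k^-k}$ with $e_k=1$.* This holds because flips form a group action. Note that $c_T^e=c_T$.

**Definition.** Let $X$ be the simplicial complex whose simplices are the sets of labels $S_b(s)$, where $b$ is a basis and $s$ is a simplex of $Z$.

By (L2), each $S_b$ embeds $Z$ in $X$. Clearly $\dim X\le n-1$.

For example, let $n=2$ and let $T$ be the path $0,1,2$. Then $C_T$ is an interval, and its three labels are
$$\{b_1,b_2\}^{\pm1},\qquad\{b_1,b_2,b_1b_2^{-1}b_1\}^{\pm1},\qquad\{b_1,b_1b_2^{-1}b_1\}^{\pm1}.$$

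## 4. Contractibility

The *height* of a vertex $S$ of $X$ is
$$\sum_{i=1}^n\max\{|q|:q\in S\text{ has index }i\}.$$
Call a pair $(b,T)$ *adapted* if $b_{k^-}\prec b_k$ for all $k\geq 1$. In that case $b$ is positive, and $j<_Ti$ implies $b_j\prec b_i$.

**Lemma 3.**

1. *For every pair $(b,T)$, some pair $(b^e,T)$ is adapted.*
2. *Every simplex of $X$ has the form $S_b(s)$ with $s\subseteq Z^-$. It also has the form $S_b(s)$ with $(b,T)$ adapted, $s\subseteq C_T$, and $c_T$ a vertex of $s$.*
3. *Let $(b,T)$ be adapted and let $x$ be a vertex of $C_T$. If some entry of $x$ is $1$, then $S_b(x)$ has height less than $|b|$. Otherwise its longest elements of index $i$ are exactly $b_i^{\pm1}$, so it has height $|b|$ and determines the positive basis $b$.*

*Proof.* (i) Work outward from the root, flipping at $k$ whenever $b_{k^-}\not\prec b_k$. By Lemma 1(i), this achieves $b_{k^-}\prec b_k$. It changes only the entries at $k$ and its descendants.

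(ii) A simplex of a subdivided cube is a chain of faces. By (L3) we may assume that the smallest face contains the zero matrix, and then $s\subseteq Z^-$. For the second form, take $T$ from Lemma 2 and apply (i) and (L3).

(iii) By Lemma 1(ii), the element (4) is strictly shorter than $b_i$ unless every $\delta_l$ is $0$. That choice is allowed exactly when column $i$ of $x$ contains no $1$. ∎

**Proposition 4.** *$X$ is contractible.*

*Proof.* Let $X_h$ be the subcomplex spanned by the vertices of height at most $h$. Then $X_n$ is the single vertex $\{a_1,\dots,a_n\}^{\pm1}$. By Whitehead's theorem, it suffices to show that $X_h$ deformation retracts to $X_{h-1}$ for every $h>n$.

For a positive basis $b$ with $|b|=h$, consider the subcomplexes
$$Z_b=\bigcup_{T:\ (b,T)\text{ adapted}}C_T,\qquad L_b=\{x\in Z_b:\text{some entry of }x\text{ is }1\}.$$
A simplex of $Z_b$ lies in $L_b$ if all its vertices do, since an entry $1$ of its last vertex is shared by the others.

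By Lemma 3(iii), we have $S_b(Z_b)\subseteq X_h$ and $S_b(Z_b)\cap X_{h-1}=S_b(L_b)$. By Lemma 3(ii) and (iii), each simplex of $X_h$ that is not in $X_{h-1}$ lies in $S_b(Z_b)$ for exactly one such $b$. Thus $X_h$ is obtained from $X_{h-1}$ by attaching the complexes $Z_b$ along the $L_b$.

Each $Z_b$ is star-shaped about the zero matrix. It therefore deformation retracts to $L_b$, provided that $L_b$ is contractible. We now prove this.

By Lemma 1(iii), there is a $j\ge1$ for which $D=\{i:b_j\prec b_i\}$ is nonempty. Choose one with $|b_j|$ least, so that no $k\geq 1$ has $b_k\prec b_j$. Let $d$ be the matrix with $d_{ji}=1$ for $i\in D$ and all other entries $0$.

*Claim: every cube of $Z_b$ lies in a cube of $Z_b$ that contains $d$.*

Let $(b,T)$ be adapted. Then $j$ is a child of $0$, and all proper descendants of members of $D\cup\{j\}$ lie in $D$. Moreover, every nonzero ancestor of a member of $D$ lies in $D\cup\{j\}$, because two prefixes of one word are comparable.

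Form $T'$ by making $j$ the parent of every child of $0$ that lies in $D$. Then $(b,T')$ is adapted, and $C_T$ is the face of $C_{T'}$ on which the new coordinates vanish. The proper descendants of $j$ in $T'$ are exactly the members of $D$, so $d\in C_{T'}$. This proves the claim.

The equations (3) are preserved by scaling and by entrywise maximum. By the claim, the two successive homotopies
$$x\mapsto\max(x,\,td),\qquad x\mapsto\max((1-t)x,\,d)\qquad(0\le t\le1)$$
stay in $Z_b$. For $x\in L_b$, some entry equals $1$ at all times. So they contract $L_b$ to the point $d$. ∎

## 5. The action

The group $G$ acts on finite subsets of $F$, and this action preserves $X$. Indeed, $gS_b(x)=S_{gb}(x)$ for $g\in P$. For $\pi\in\Sigma_n$ we have $\pi S_b(x)=S_{b'}(x')$, where $b'_{\pi(i)}=\pi(b_i)$ and $x'_{\pi(j)\pi(i)}=x_{ji}$.

The vertices of a simplex are strictly nested finite sets, so the stabilizer of a simplex fixes it pointwise.

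Put $K=S_{\mathbf a}(Z^-)$. This finite subcomplex is $\Sigma_n$-invariant. It is contractible because $Z^-$ is star-shaped.

**Proposition 5.** *Each $P$-orbit of simplices of $X$ contains exactly one simplex of $K$. The group $E$ acts freely on $X$.*

*Proof.* We first observe that
$$S_b(c_T)=S_{b'}(c_{T'})\quad\Longrightarrow\quad T=T'\ \text{ and }\ b'=b^e\text{ for some }e. \tag{5}$$
To see this, use flips to make both pairs adapted, which does not change the labels. The two bases are then equal by Lemma 3(iii). So $c_T=c_{T'}$ by (L2), and $T=T'$.

Every orbit meets $K$ by Lemma 3(ii). By Lemma 2, the vertices of $K$ are the $S_{\mathbf a}(c_T)$, and by (5) they lie in distinct orbits. Hence distinct simplices of $K$ lie in distinct orbits.

Now let $g\in E$ fix a vertex of $X$, which we may write as $S_b(c_T)$. By (5), $gb=b^e$ for some $e$. Since $\varepsilon(g)=1$, the exponent sums of $a_k$ in $b_k$ and in $g(b_k)$ agree mod 4, for every $k$.

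Suppose $e\ne0$, and choose $k$ nearest the root with $e_k=1$. Then $g(b_k)=b_{k^-}b_k^{-1}b_{k^-}$. The exponent sum of $a_k$ is even in $b_{k^-}$ and odd in $b_k$, so its residue mod 4 changes sign. This is a contradiction. Hence $e=0$ and $g=1$. ∎

In particular, $X/E$ is a finite $K(E,1)$. Also, $\varepsilon$ embeds every simplex stabilizer $G_s$ in $\Omega$, and embeds $P_s$ in $\{\pm1\}^n$.

## 6. Proofs of the theorems

### Parts (a) and (c)

The group $E$ acts freely on a contractible complex of dimension at most $n-1$. Hence $\operatorname{cd}E\le n-1$, and $E$ is torsion-free [Br, VIII.2]. So is its subgroup $E\Pi A(F_n)$.

The maps $(a_i\|a_n)$ with $i<n$ generate a copy of $\mathbb Z^{n-1}$ in $E$. Since $E$ has finite index, $\operatorname{vcd}G=\operatorname{cd}E=n-1$. ∎

### Theorem B

We use the following standard fact [Br, VII.7 and X.4]. Let a group $\Gamma$ of finite vcd act on a finite-dimensional contractible complex, with stabilizers fixing simplices pointwise. Then there is a natural spectral sequence
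$$E_1^{ij}=\prod_sH^j(\Gamma_s;R)\ \Longrightarrow\ H^{i+j}(\Gamma;R), \tag{6}$$
where $s$ runs over orbit representatives of $i$-simplices. The same holds for $\hat H$.

Compare these spectral sequences for $G$ acting on $X$ and for $\Sigma_n$ acting on $K$. By Proposition 5, the two actions have the same orbit representatives, and $G_s=P_s\rtimes(\Sigma_n)_s$ for each simplex $s$ of $K$.

The order of $P_s$ is a power of 2, so it is invertible in $R$. A projective or complete resolution over $R[(\Sigma_n)_s]$ is therefore also one over $R[G_s]$. Thus restriction from $G_s$ to $(\Sigma_n)_s$ is an isomorphism on both $H^*(-;R)$ and $\hat H^*(-;R)$. So restriction is an isomorphism on the $E_1$-pages, and hence on the abutments. ∎

### Parts (d) and (e)

Taking $R=\mathbb Q$ gives $H^k(G;\mathbb Q)=0$ for all $k>0$, which proves (d).

Let $p$ be odd and $p\le n<2p$. A Sylow $p$-subgroup of $\Sigma_n$ has order $p$, and its normalizer induces all its automorphisms. Theorem B and the stable element formula [Br, III.10] give
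$$\hat H^*(G;\mathbb Z_{(p)})\cong\hat H^*(\mathbb Z/p;\mathbb Z_{(p)})^{(\mathbb Z/p)^\times}=\mathbb F_p[u^{\pm1}],\qquad\deg u=2(p-1). \tag{7}$$
The same formula computes $\hat H^*(\Sigma_p;\mathbb Z_{(p)})$. Since $p+2<2p$, this proves (e). ∎

### Part (b)

As usual, Krull dimension is measured on the commutative ring $B=H^{\rm ev}(G;\mathbb Z_{(p)})/p$, which agrees with its Farrell counterpart above degree $n-1$. The remark below treats the Farrell ring itself.

We use two classical facts about a finite group, here $\Omega$. Put $A=H^{\rm ev}(\Omega;\mathbb Z_{(p)})$.

- By Evens [Ev], $H^*(\Omega;M)$ is a Noetherian $A$-module for every finitely generated $\mathbb Z_{(p)}\Omega$-module $M$.
- By Quillen [Qu], the Krull dimension of $H^{\rm ev}(\Omega;\mathbb F_p)$ is the largest rank $\rho$ of an elementary abelian $p$-subgroup of $\Omega$.

The ring $H^{\rm ev}(\Omega;\mathbb F_p)$ is thus a finite extension of $A/p$, so $\dim A/p=\rho$.

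Since $X/E$ is finite, $H^*(E;\mathbb Z_{(p)})$ is a finitely generated $\mathbb Z_{(p)}$-module. The Hochschild–Serre spectral sequence of $G=E\rtimes\Omega$ then shows that $H^*(G;\mathbb Z_{(p)})$ is a finite $A$-module. It contains $A$ as a direct summand, because the extension splits. So $B$ is a finite extension of $A/p$, and $\dim B=\rho$.

It remains to compute $\rho$. For $p=2$, commuting involutions in $\Omega\le GL_n(\mathbb R)$ are simultaneously diagonalizable. So $\rho\le n$, and $\{\pm1\}^n$ gives equality.

For odd $p$, an elementary abelian $p$-subgroup embeds in $\Sigma_n$. If its orbits have sizes $p^{k_1},p^{k_2},\dots$, then its rank is at most $\sum k_i\le\sum p^{k_i}/p=n/p$. Disjoint $p$-cycles show that $\rho=\lfloor n/p\rfloor$. This proves (b)(i).

If $\rho=1$, then either $p$ is odd and $p\le n<2p$, or $p=2$ and $G=\mathbb Z/2$. In the first case the period is $2(p-1)$ by (7). In the second it is $2=2(p-1)$. This proves (b)(ii) and completes the proof of Theorem A. ∎

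**Remark.** The full ring $\hat H^{\rm ev}(G;\mathbb Z_{(p)})$, negative degrees included, vanishes when $\rho=0$ and has Krull dimension $\rho$ otherwise. The vanishing follows from (6). For $\rho\geq 1$, note that $p$ is nilpotent in this ring, so we may pass to its quotient $\hat B$ by $p$.

For the lower bound, choose a homogeneous $v\in B$ of positive degree outside a minimal prime $\mathfrak p$ with $\dim B/\mathfrak p=\rho$. Then $\hat B[v^{-1}]=B[v^{-1}]$ has dimension $\rho$.

For the upper bound, apply Quillen's theorem and Tate duality to the stabilizers, which embed in $\Omega$. By (6) we get $\dim_{\mathbb F_p}\hat B^k=O(|k|^{\rho-1})$ as $|k|\to\infty$. Counting monomials shows that any $\rho+1$ homogeneous elements of $\hat B$ are algebraically dependent, so $\dim\hat B\le\rho$.
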